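# The Blackwell decomposition is forced: uniqueness theorems for redundancy and synergy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider redundancy measures that satisfy the Williams–Beer axioms, are additive on independent systems, and give unique informations that obey data processing in the target. If such a measure depends only on the source–target marginals, we prove that it equals Blackwell redundancy on every Gaussian system, for any dimension and number of sources. Even without that last assumption, it equals Gács–Körner common information whenever a finite target determines the sources. Hence no such measure is continuous or satisfies the identity axiom, and BROJA redundancy has no extension to arbitrarily many sources with these properties. We also prove that Gaussian union information and synergy are unique. None of the axioms mentions the Blackwell order.

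## 1. Results

A *system* $S=(Y;X_1,\dots,X_n)$ consists of a target and finitely many sources, with standard Borel values and $I(Y;X_i)<\infty$. Logarithms are natural and $|\cdot|$ denotes the determinant.

Write $Q\sqsubseteq X$ if the channel $P_{Q|Y}$ is a garbling of $P_{X|Y}$. Blackwell redundancy and union information [1] are
$$I_\cap=\sup\{I(Y;Q):Q\sqsubseteq X_i\ \forall i\},\qquad I_\cup=\inf\{I(Y;Q):X_i\sqsubseteq Q\ \forall i\}.$$

A system is *Gaussian* if each pair $(Y,X_i)$ is jointly Gaussian and $C_i=\operatorname{Cov}(Y|X_i)\succ0$. Put $\Sigma=\operatorname{Cov}Y$. For Gaussian channels, $Q\sqsubseteq X$ holds exactly when $\operatorname{Cov}(Y|Q)\succeq\operatorname{Cov}(Y|X)$ [2, Theorem 1]. Kolchinsky [2] proved that
$$I_\cap=\max_{C_i\preceq C\preceq\Sigma\ \forall i}\tfrac12\log\frac{|\Sigma|}{|C|},\qquad I_\cup=\min_{0\prec C\preceq C_i\ \forall i}\tfrac12\log\frac{|\Sigma|}{|C|}.\tag{1}$$

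### What was known

At least nineteen partial information decompositions have been proposed, with no consensus among them [3]. The basic question is whether natural requirements single one out.

- Barrett [4] proved a uniqueness theorem for two Gaussian sources and a **scalar** target.
- For vector targets, [2] computes the Blackwell measures and argues for them by comparison with five competitors. For two sources, [2] and [5] give the BROJA decomposition [6] in closed form, and [5] identifies its unique information with a one-way secret-key rate.
- The axiomatic characterization in [1] assumes the channel order. It also assumes that redundancy is the information in a variable lying below all sources.
- Rauh et al. [7] checked the proposed two-source measures one by one. Only BROJA was both additive and continuous, while $I_\cap$ is additive and discontinuous. How to extend BROJA redundancy to more sources has remained unclear [1, 3].
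- The impossibility theorems of [8, 9, 10] concern the atoms of the full lattice for three or more sources. They do not determine the value of redundancy.

### What is new

Consider the following properties of a real-valued function $R$ of the law of a system.

- **(WB)** The Williams–Beer axioms [11]. $R$ is symmetric in the sources and $R(Y;X)=I(Y;X)$. Adding a source cannot increase $R$. It leaves $R$ unchanged if some existing source is a function of the new one.
- **(AD)** For independent systems, $R\big((Y,Y');((X_i,X_i'))_i\big)=R(Y;(X_i)_i)+R(Y';(X_i')_i)$.
- **(DP)** If $Y'-Y-(X_1,\dots,X_n)$ is a Markov chain, replacing $Y$ by $Y'$ does not increase any unique information $I(Y;X_i)-R$.
- **(M)** $R$ depends only on the laws of the pairs $(Y,X_i)$.

For two sources, BROJA redundancy has all four properties [6, 8, 12]. Note that (DP) does not require $R$ itself to be monotone in the target.

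**Theorem 1.** *Blackwell redundancy satisfies all four properties. Conversely, let $R$ satisfy (WB), (AD) and (DP).*

*(a) On every Gaussian system $R\le I_\cap$. If $R$ also satisfies (M), then $R=I_\cap$.*

*(b) If $Y$ is finite and the sources are functions of $Y$, then $R$ is their Gács–Körner common information, the entropy of their finest common function.*

*(c) On every finite system, $I_\cap=0$ implies $R=0$. Under (M) the converse also holds.*

*Parts (b) and (c) remain true if $R$ is defined only on finite systems.*

**Corollary.** *No measure satisfying (WB), (AD) and (DP) has any of the following properties, even when restricted to two binary sources:*

1. *continuity in the joint distribution;*
2. *the identity axiom $R((X_1,X_2);X_1,X_2)=I(X_1;X_2)$;*
3. *nonnegativity of the inclusion–exclusion synergy $I(Y;X_1,X_2)-I(Y;X_1)-I(Y;X_2)+R$.*

*In particular, no such measure extends BROJA redundancy.*

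*Proof.* Let $X_1,X_2$ be fair bits that differ with probability $\varepsilon$, and let $Y=(X_1,X_2)$. By (b), $R=\log2$ at $\varepsilon=0$, while $R=0$ for $0<\varepsilon<1/2$. In the latter case the synergy is $-I(X_1;X_2)<0$. ∎

So the discontinuity of $I_\cap$ and its failure of inclusion–exclusion are consequences of the axioms.

**Theorem 2.** *Let $F$ be a function on Gaussian systems that satisfies (M) and*
$$\max_iI(Y;X_i)\le F\le I(Y;X_1,\dots,X_n).$$
*Suppose that adding independent Gaussian noise to the target never increases any $F-I(Y;X_i)$. Then $F=I_\cup$. Hence the synergy $I(Y;X_1,\dots,X_n)-F$ is also uniquely determined.*

The main difficulty is the constraint $C\preceq\Sigma$ in (1), which says that redundancy is carried by an actual channel. Data processing gives an upper bound on $R$ without this constraint (Section 3). To recover it, we take $N$ copies of the system and all $n^N$ ways of choosing one source from each copy. We then cheaply plant a low-rank correlation among the copies, built from representations of the symmetric group (Sections 4 and 5). The finite statements are deduced from the Gaussian one in Section 6.

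## 2. Revelation schemes

A *scheme* for $S$ is a sequence of random variables $U_1,\dots,U_\ell$, generated from $Y$ by a channel and ending with $U_\ell=Y$, together with source indices $i_1,\dots,i_\ell$. Write $U^k=(U_1,\dots,U_k)$. The *cost* of the scheme is
$$\sum_{k=1}^{\ell}I(U_k;X_{i_k}\mid U^{k-1}).$$
We say that step $k$ *reveals* $U_k$ and is *charged* to source $i_k$. Let $\gamma(S)$ be the infimum of the cost.

Let $S^{[N]}$ be the system whose target is $N$ independent copies of $Y$ and whose $n^N$ sources are
$$X_m=\big(X^{(1)}_{m_1},\dots,X^{(N)}_{m_N}\big),\qquad m\in[n]^N.$$
Schemes for independent groups of copies can be run one after another, and their costs add. So $\gamma(S^{[N]})$ is subadditive in $N$, and we may define
$$\Gamma(S)=\lim_N\gamma(S^{[N]})/N=\inf_N\gamma(S^{[N]})/N.$$
Both $\gamma$ and $\Gamma$ depend only on the pair laws, lie in $[0,\min_iI(Y;X_i)]$, and cannot increase when sources are garbled.

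**Lemma 1.** *Under (WB), (AD) and (DP), we have $0\le R\le\Gamma$. If (M) also holds, then $R\ge I_\cap$. Moreover, $I_\cap$ has all four properties.*

*Proof.* Suppose each $X_i'$ is a function of $X_i$. Listing both families together and using (WB) gives
$$R(Y;X_1',\dots,X_n')\le R(Y;X_1,\dots,X_n).\tag{2}$$
Thus $R\ge0$. Since also $R\le I(Y;X_1)$, we have $R=0$ for a constant target.

*Upper bound.* Given a scheme, write $R(U^k)$ for the redundancy with target $U^k$. By (DP),
$$R(U^k)-R(U^{k-1})\le I(U_k;X_{i_k}\mid U^{k-1}).$$
Applying (DP) in both directions gives $R(U^\ell)=R(Y)$. Summing over $k$ yields $R\le\gamma$.

The system $S^{[N]}$ is a product of $N$ independent systems, each of which is $S$ with its sources repeated. By (WB) and (AD), $R(S^{[N]})=NR(S)$. Hence $R\le\Gamma$.

*Lower bound.* Suppose $Q\sqsubseteq X_i$ for all $i$. Realize the garblings as $Q_i=g_i(X_i,\xi_i)$ with independent noises $\xi_i$. By (AD) with a constant second target, adjoining these noises to the sources does not change $R$. By (2) and (M),
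$$R\ge R(Y;Q_1,\dots,Q_n)=R(Y;Q,\dots,Q)=I(Y;Q).$$

*Properties of $I_\cap$.* (WB) and (M) are immediate, and product channels give superadditivity. Let $Q$ be feasible for a product system. Then $Q$ is feasible for the first factor and $(Q,Y)$ is feasible for the second. Since $I(Y,Y';Q)=I(Y;Q)+I(Y';Q,Y)$, (AD) follows (compare [7]).

For (DP), let $Q$ be feasible for $Y$ and couple $Y'-Y-X_i-Q$. The law of $(Y',Q)$ does not depend on $i$, so $Q$ is feasible for $Y'$. Also
$$I(Y';X_i)-I(Y';Q)=I(Y';X_i|Q)\le I(Y;X_i|Q)=I(Y;X_i)-I(Y;Q).\qquad∎$$

For a finite system, the cost of any scheme is a limit of costs of finite-valued schemes. To see this, quantize each $U_k$ along a refining, generating sequence of finite partitions. Every $I(U^k;X_i)$ then converges. So the bounds in Lemma 1 also hold for measures defined only on finite systems, where the noises $\xi_i$ can be taken finite too.

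## 3. Gaussian schemes and the proof of Theorem 2

**Lemma 2.** *For a Gaussian system, let $W$ be either*

- *the matrix of largest determinant with $0\prec W\preceq C_i$ for all $i$, or*
- *the matrix of smallest determinant with $W\succeq C_i$ for all $i$.*

*There are schemes whose costs converge to $\frac12\log(|\Sigma|/|W|)$.*

*Proof.* Change target coordinates so that $W=\mathrm{Id}$. The first problem maximizes $\log|W|$ subject to $W\preceq C_i$. The second maximizes $\log|W^{-1}|$ subject to $W^{-1}\preceq C_i^{-1}$. Both are strictly feasible convex programs. In both cases the optimality conditions give matrices $Z_i\succeq0$ with
$$\sum_iZ_i=\mathrm{Id},\qquad C_iZ_i=Z_i.$$
This is the contact condition familiar from John's ellipsoid theorem.

Fix $t>0$ and $\delta>0$ with $t/\delta$ an integer. Put $r=nt/\delta$, and let $i_1,\dots,i_r$ cycle through $1,\dots,n$. Set $Y_0=Y$, and obtain $Y_k$ from $Y_{k-1}$ by adding independent Gaussian noise of covariance $\delta Z_{i_k}$. Let $\Delta_k$ be the total noise covariance, so that $\Delta_r=t\,\mathrm{Id}$ and
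$$2I(Y_k;X_i)=\log|\Sigma+\Delta_k|-\log|C_i+\Delta_k|.$$

Reveal $Y_r,Y_{r-1},\dots,Y_0$. Charge the first step to source $1$, and the step revealing $Y_{k-1}$ to source $i_k$. Twice the cost is
$$\log|\Sigma|-\log|C_1+t\,\mathrm{Id}|+\sum_{k=1}^r\big(\log|C_{i_k}+\Delta_k|-\log|C_{i_k}+\Delta_{k-1}|\big).$$
Let $d=\dim Y$. As $\delta\to0$, the sum tends to
$$\int_0^t\sum_i\operatorname{tr}\big[(C_i+s\,\mathrm{Id})^{-1}Z_i\big]\,ds=\int_0^t\frac{\sum_i\operatorname{tr}Z_i}{1+s}\,ds=d\log(1+t).$$
Now let $t\to\infty$. Twice the cost tends to $\log|\Sigma|$. ∎

**Proof of Theorem 2.** Use the first choice of $W$. The hypotheses give $F(Y_r)\ge I(Y_r;X_1)$ and
$$F(Y_{k-1})-F(Y_k)\ge I(Y_{k-1};X_{i_k})-I(Y_k;X_{i_k}).$$
So $F$ is at least the cost of each scheme above. By (1), $F\ge I_\cup$.

Conversely, let $Q$ be a Gaussian channel with posterior covariance $W$. Every source is a garbling of $Q$. By (M) we may generate all the sources from $Q$, and then $F\le I(Y;X_1,\dots,X_n)\le I(Y;Q)=I_\cup$. ∎

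## 4. Two lemmas

From here to the end of Section 5, $S$ is Gaussian. Normalize $Y\sim\mathcal N(0,\mathrm{Id}_d)$ and put $A_i=C_i^{-1}-\mathrm{Id}\succeq0$. Replacing each source by a Blackwell-equivalent one does not change $\Gamma$. We may therefore assume $X_i=A_i^{1/2}Y+Z$, where $Z$ denotes independent standard Gaussian noise. Formula (1) becomes
$$I_\cap=\max\big\{\tfrac12\log|\mathrm{Id}+A|:0\preceq A\preceq A_i\ \forall i\big\}.\tag{3}$$

A *correlation matrix* is a positive semidefinite matrix with unit diagonal. For $m\in[n]^N$, put $\mathbf A_m=\operatorname{diag}(A_{m_1},\dots,A_{m_N})$. For an $N\times N$ correlation matrix $K\succ0$, let $S_K$ be the system with target $\tilde Y\sim\mathcal N(0,K\otimes\mathrm{Id}_d)$ and sources $\tilde X_m=\mathbf A_m^{1/2}\tilde Y+Z$.

### Planting a correlation is cheap

**Lemma 3.** *If $K\succeq(1-\delta)\mathrm{Id}$ with $0<\delta<1$, then*
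$$\Gamma(S)\le\frac{\gamma(S_K)}N+\frac d2\log\frac1{1-\delta}.$$

*Proof.* We first record a continuity estimate. Let $x,y$ be square-integrable random vectors in $\mathbb R^\nu$, let $Z$ be independent of $(x,y,T)$, and let $0<\theta<1$. Then
$$I(x;x+Z\mid T)\le I(y;y+Z\mid T)+\frac\nu2\log\frac1{1-\theta}+\frac{\mathbb E\|x-y\|^2}{2\theta}.\tag{4}$$
Indeed, $x+Z$ is the sum of the outputs $y+\sqrt{1-\theta}\,Z'$ and $(x-y)+\sqrt\theta\,Z''$ of two channels with independent noises. The left side is therefore at most the sum of their conditional informations. The first is bounded by the first two terms, because adding noise increases differential entropy. The second is bounded by the last term, by the Gaussian capacity bound.

*The coupling.* Fix a scheme $U_1,\dots,U_\ell$ for $S_K$. Take $B$ independent copies of $(\tilde Y,U_1,\dots,U_\ell)$, and denote them by $(\tilde{\mathbf Y},\mathbf U_1,\dots,\mathbf U_\ell)$. View $\tilde{\mathbf Y}$ as an $N\times B$ array of vectors in $\mathbb R^d$. Since $K$ has unit diagonal, each row is an i.i.d. standard Gaussian sample.

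Take an independent array of i.i.d. standard Gaussian vectors. Reorder each of its rows to minimize the squared distance to the corresponding row of $\tilde{\mathbf Y}$, and call the result $\hat{\mathbf Y}$. Gaussian empirical measures converge in mean square in the quadratic Wasserstein distance. Hence, as $B\to\infty$,
$$\mathbb E\|\hat{\mathbf Y}-\tilde{\mathbf Y}\|^2=o(B).$$

Let $\Pi$ consist of independent uniform permutations, one within each row, independent of everything so far. Put $\mathbf Y=\Pi\hat{\mathbf Y}$. The entries of $\mathbf Y$ are exactly i.i.d. standard Gaussian, so we may use $\mathbf Y$ as the target of $S^{[NB]}$. Generate the sources from $\mathbf Y$ with fresh noise.

For $m\in[n]^N$, let $\mathbf X_m$ be the source that uses channel $m_a$ throughout row $a$. This channel commutes with $\Pi$. Undo $\Pi$, and apply (4) in both directions with $\theta\to0$ slowly. For every $m$ and $0\le k\le\ell$ we get
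$$I(\mathbf Y;\mathbf X_m\mid\Pi,\mathbf U^k)=B\,I(\tilde Y;\tilde X_m\mid U^k)+o(B).\tag{5}$$

*The new scheme.* Reveal $\Pi,\mathbf U_1,\dots,\mathbf U_\ell,\mathbf Y$. Charge $\mathbf U_k$ to the same $m$ as $U_k$, and charge the first and last steps to $m=(1,\dots,1)$.

The cost of any step is the decrease it causes in the conditional information between the target and the charged source. By (5), the middle steps cost $B$ times the original cost, plus $o(B)$. The last step costs $o(B)$. The first step costs
$$\tfrac B2\big(N\log|\mathrm{Id}+A_1|-\log|\mathrm{Id}+K\otimes A_1|\big)+o(B)\le\tfrac{BNd}2\log\tfrac1{1-\delta}+o(B),$$
because $\mathrm{Id}+K\otimes A_1\succeq(1-\delta)\,\mathrm{Id}\otimes(\mathrm{Id}+A_1)$.

Divide by $NB$, let $B\to\infty$, and take the infimum over the original scheme. ∎

### Confining a subspace to low rank

**Lemma 4.** *Let $P\ne0,\mathrm{Id}$ be an orthogonal projection on $\mathbb R^\nu$, and let $0<\eta<1$. There are an integer $N$ and a finitely valued random vector $\psi=(\psi_1,\dots,\psi_N)\in(\mathbb R^\nu)^N$ such that each $\psi_a$ is always a multiple of a standard basis vector, and*
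$$\mathbb E\,\psi\psi^{\top}=G\otimes(\mathrm{Id}-P)+L\otimes P,$$
*where $G$ and $L$ are correlation matrices with*
$$\|G-\mathrm{Id}\|_{\rm HS}^2\le\eta N,\qquad\operatorname{rank}L\le\eta N.$$

We use three standard facts [13]:

- A polytabloid of shape $\lambda$ generates the absolutely irreducible Specht module of that shape.
- The dimension $f^\lambda$ of this module is given by the hook length formula.
- A unit vector $w$ in an absolutely irreducible orthogonal representation of $\mathfrak S_r$ of dimension $f$ satisfies $\sum_\tau\langle w,\tau w\rangle^2=r!/f$.

The idea of encoding $P$ in many copies of one tensor is borrowed from programmable quantum measurements.

*Proof.* Let $E$ be the range of $P$, with orthonormal basis $z_1,\dots,z_s$. Let $\omega\in E^{\otimes s}$ be the normalized antisymmetrization of $z_1\otimes\dots\otimes z_s$. Choose an integer $M\ge2s/\eta^2$ and put
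$$r=sM,\qquad\Omega=\omega^{\otimes M},\qquad N=(r+1)!.$$

*Step 1: the random vector.* The group $\mathfrak S_{r+1}$ permutes the factors $0,\dots,r$ of $(\mathbb R^\nu)^{\otimes(r+1)}$. For $\pi\in\mathfrak S_{r+1}$, define an isometry by $T_\pi u=\pi(u\otimes\Omega)$ for $u\in\mathbb R^\nu$.

Let $\xi$ be $\nu^{(r+1)/2}$ times a uniformly random standard basis tensor, so that $\mathbb E\,\xi\xi^\top=\mathrm{Id}$. Put $\psi^0_\pi=T_\pi^\top\xi$. The tensor $\pi^{-1}\xi$ is a multiple of some $e_{j_0}\otimes\dots\otimes e_{j_r}$, so $\psi^0_\pi$ is a multiple of $e_{j_0}$.

We have $\mathbb E\,\psi^0_\pi(\psi^0_\sigma)^\top=T_\pi^\top T_\sigma$. The group $O(E)\times O(E^\perp)$, acting on all tensor factors at once, commutes with permutations and maps $\Omega$ to $\pm\Omega$. Hence $T_\pi^\top T_\sigma$ commutes with this group, and so
$$T_\pi^\top T_\sigma=G^0_{\pi\sigma}(\mathrm{Id}-P)+L^0_{\pi\sigma}P.$$
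Here $L^0$ is the Gram matrix of the unit vectors $\pi(z_1\otimes\Omega)$. Likewise $G^0$ is the Gram matrix of the unit vectors $\pi(g\otimes\Omega)$, for any unit $g\in E^\perp$.

*Step 2: rank and norm.* Up to scalars, $\Omega$ is a polytabloid of shape $\mu=(M,\dots,M)$ with $s$ rows, and $z_1\otimes\Omega$ is a polytabloid of shape $\lambda=(M+1,M,\dots,M)$. Thus $\operatorname{rank}L^0=f^\lambda$.

The inner product $\langle g\otimes\Omega,\tau(g\otimes\Omega)\rangle$ vanishes unless $\tau$ fixes factor $0$. In that case it equals $\langle\Omega,\tau\Omega\rangle$. Therefore
$$h:=\|G^0\|_{\rm HS}^2/N=r!/f^\mu\ge1.$$

Passing from $\mu$ to $\lambda$ adds a hook of length $1$ and increases each first-row hook length $s,\dots,s+M-1$ by one. The other hooks are unchanged. The hook length formula gives
$$h\cdot\operatorname{rank}L^0=\frac{r!\,f^\lambda}{f^\mu}=N\frac{s}{s+M}.\tag{6}$$

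*Step 3: averaging over signs.* Put $t=\lceil h/\eta\rceil\le2h/\eta$. For diagonal sign matrices $D_1,\dots,D_t$, set
$$G=\frac1t\sum_{c=1}^tD_cG^0D_c,\qquad L=\frac1t\sum_{c=1}^tD_cL^0D_c.$$
For independent uniform signs, $\mathbb E\|G-\mathrm{Id}\|_{\rm HS}^2\le hN/t\le\eta N$. Fix signs for which this bound holds. By (6),
$$\operatorname{rank}L\le t\operatorname{rank}L^0\le\frac{2Ns}{\eta(s+M)}\le\eta N.$$
Finally, let $\psi=(D_c\otimes\mathrm{Id})\psi^0$, with $c$ uniform on $[t]$ and independent of $\psi^0$. ∎

## 5. Gaussian redundancy

**Proposition 5.** *On every Gaussian system, $\Gamma=I_\cap$.*

Together with Lemma 1, this proves Theorem 1(a).

*Proof.* Lemma 1 applied to $I_\cap$ gives $I_\cap\le\Gamma$. We prove the reverse inequality.

*Step 1: a dual certificate.* Let $A^*$ attain (3), and put $V=(\mathrm{Id}+A^*)^{-1}$. First-order optimality and semidefinite duality give
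$$\operatorname{tr}VA^*=\max_{0\preceq A\preceq A_i\ \forall i}\operatorname{tr}VA=\inf\Big\{\sum_i\operatorname{tr}Z_iA_i:\ Z_i\succeq0,\ \sum_iZ_i\succeq V\Big\}.$$
There is no duality gap because the last program is strictly feasible.

Fix $0<\delta\le1/2$. Choose feasible $Z_i$ with $\sum_i\operatorname{tr}Z_iA_i\le\operatorname{tr}VA^*+\delta$, and put $D=\sum_iZ_i-V\succeq0$.

Write $Z_i=\sum_{j:\,i(j)=i}v_jv_j^\top$, and let $H$ be the matrix with columns $v_j$. Then $HH^\top=V+D\succ0$. With $H^+=H^\top(HH^\top)^{-1}$, the matrix $\Theta=H^+D(H^+)^\top$ satisfies $0\preceq\Theta\preceq\mathrm{Id}$ and $H\Theta H^\top=D$.

Double the number of columns of $H$ by appending zero vectors $v_j$, with $i(j)=1$, and put
$$P=\begin{pmatrix}\Theta&(\Theta-\Theta^2)^{1/2}\\(\Theta-\Theta^2)^{1/2}&\mathrm{Id}-\Theta\end{pmatrix}.$$
This is an orthogonal projection whose rank is half its size. It satisfies
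$$HPH^\top=D,\qquad H(\mathrm{Id}-P)H^\top=V.$$

*Step 2: the planted correlation.* Apply Lemma 4 to $P$ and some $\eta$, and set
$$K=(1-\delta)\mathrm{Id}+\delta L,\qquad\mathbf K=K\otimes\mathrm{Id}_d.$$
The posterior precisions of $S_K$ are $\mathbf K^{-1}+\mathbf A_m$. Apply Lemma 2 to $S_K$ with the second choice of $W$, and write $W^{-1}=\mathbf K^{-1}+\mathbf A$. Then
$$-\mathbf K^{-1}\prec\mathbf A\preceq\mathbf A_m\qquad\text{for all }m\in[n]^N.\tag{7}$$
Hadamard's inequality gives $|\mathbf K|\le1$, so $2\gamma(S_K)\le\log|\mathbf K^{-1}+\mathbf A|$.

Bound the concave function $\log|\cdot|$ by its tangent at $\mathrm{Id}\otimes V^{-1}$. Using $K^{-1}\preceq(1-\delta)^{-1}\mathrm{Id}$ and $d=\operatorname{tr}V+\operatorname{tr}VA^*$, we obtain
$$\frac{2\gamma(S_K)}N\le2I_\cap+\frac{\delta\operatorname{tr}V}{1-\delta}+\frac1N\operatorname{tr}[\mathbf A(\mathrm{Id}\otimes V)]-\operatorname{tr}VA^*.\tag{8}$$

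*Step 3: using all the sources.* Let $\mathbf v=(H\psi_1,\dots,H\psi_N)$, so that
$$\mathbb E\,\mathbf v\mathbf v^\top=G\otimes V+L\otimes D.$$
In each realization, $\psi_a$ is a multiple of some $e_{j_a}$. Applying (7) with $m_a=i(j_a)$ gives
$$\mathbf v^\top\mathbf A\mathbf v\le\sum_{a,j}\psi_{a,j}^2\,v_j^\top A_{i(j)}v_j.$$
Since $G$ and $L$ have unit diagonal, $\mathbb E\,\psi_{a,j}^2=1$. Taking expectations,
$$\operatorname{tr}[\mathbf A(G\otimes V+L\otimes D)]\le N(\operatorname{tr}VA^*+\delta).\tag{9}$$

The matrix $K^{-1}L$ has at most $\eta N$ nonzero eigenvalues, each at most $1/\delta$. The lower bound in (7) therefore gives
$$-\operatorname{tr}[\mathbf A(L\otimes D)]\le\operatorname{tr}(K^{-1}L)\operatorname{tr}D\le\frac{\eta N}\delta\operatorname{tr}D.\tag{10}$$

Also by (7), $\|\mathbf A\|_{\rm op}\le c:=\max(2,\|A_1\|_{\rm op})$. The trace norm of $\mathrm{Id}-G$ is at most $\sqrt N\,\|\mathrm{Id}-G\|_{\rm HS}\le\sqrt\eta\,N$. Hence
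$$\operatorname{tr}[\mathbf A((\mathrm{Id}-G)\otimes V)]\le c\sqrt\eta\,N\operatorname{tr}V.\tag{11}$$

Add (9), (10) and (11), and substitute the result into (8). Lemma 3 then gives
$$2\Gamma\le2I_\cap+\frac{\delta\operatorname{tr}V}{1-\delta}+\delta+\frac\eta\delta\operatorname{tr}D+c\sqrt\eta\operatorname{tr}V+d\log\frac1{1-\delta}.$$
None of $D$, $V$, $c$ depends on $\eta$. Let $\eta\to0$, and then $\delta\to0$. ∎

## 6. Finite systems

With the sources fixed, write $\Gamma(U)$ for the value with target $U$. Write $\Gamma(Y\mid u)$ for the value with target $Y$ under the conditional law given $U=u$.

**Lemma 6.** *If $U-Y-(X_1,\dots,X_n)$ is a Markov chain, then*
$$\Gamma(Y)\le\Gamma(U)+I(Y;X_1\mid U).\tag{12}$$
*If $U$ is finite, then also*
$$\Gamma(Y)\le\Gamma(U)+\sum_u\Pr(U=u)\,\Gamma(Y\mid u).\tag{13}$$

*Proof.* Reveal $N$ copies of $U$ at cost $N\Gamma(U)+o(N)$. Revealing the $N$ copies of $Y$ in one further step gives (12).

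For (13), go instead through the possible values $\mathbf u$ of the revealed sequence. On the event that the value is $\mathbf u$, run a scheme for the conditional law. Off that event, reveal constants during those steps. The added cost is the expectation of the conditional costs.

Given $\mathbf u$, the copies are independent. For each $\varepsilon>0$, the $N_u$ copies with $U=u$ can be revealed at cost at most $N_u(\Gamma(Y\mid u)+\varepsilon)+c_\varepsilon$, where $c_\varepsilon$ does not depend on $N_u$. Take expectations, divide by $N$, and let $N\to\infty$ and then $\varepsilon\to0$. ∎

**Lemma 7.** *Let $\sigma\in\{\pm1\}^n$ be the sign vector of a nondegenerate centered Gaussian vector $g\in\mathbb R^n$. Suppose that, for each $i$, the channel $P_{X_i|\sigma}$ does not depend on $\sigma_i$. Then $\Gamma(\sigma)=0$.*

*Proof.* Generate the sources from $\sigma$, and put $Y_\varepsilon=g+\varepsilon Z$. Let $g_{-i}$ be $g$ with coordinate $i$ deleted.

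Consider the Gaussian system $(Y_\varepsilon;g_{-1},\dots,g_{-n})$. Here $\Sigma-C_i=\operatorname{Cov}(\mathbb E[g\mid g_{-i}])$. Its range is spanned by the columns $j\ne i$ of the invertible matrix $\operatorname{Cov}g$. These $n$ ranges intersect only in zero, so the only feasible matrix for $I_\cap$ in (1) is $C=\Sigma$. By Proposition 5, this system has $\Gamma=0$.

Relative to the target $Y_\varepsilon$, each $X_i$ is a garbling of $g_{-i}$. Hence $\Gamma(Y_\varepsilon)=0$ for the sources $X_i$ as well. Now (12) gives $\Gamma(\sigma)\le H(\sigma\mid Y_\varepsilon)$, which tends to $0$ as $\varepsilon\to0$ by Fano's inequality. ∎

For a finite system, restrict $Y$ to its support. Let $\mathcal F_i$ be the span of the likelihood functions $y\mapsto P_{X_i|Y}(x|y)$. This space contains the constants.

**Proposition 8.** *If $\bigcap_i\mathcal F_i$ contains only constants, then $\Gamma=0$.*

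*Proof.* Keep the channels fixed, and let $f(q)$ be the value of $\Gamma$ when the target has a strictly positive law $q$. We show that $f$ is convex.

*Continuity.* Let $q=\sum_u\alpha_uq_u$ be a finite mixture with mixing variable $U$. Then
$$\Gamma(U)\le I(U;X_1)=I_q(Y;X_1)-\sum_u\alpha_uI_{q_u}(Y;X_1).$$
By (13), $f(q)-I_q(Y;X_1)$ is convex. So $f$ is continuous on the open simplex.

*Convexity.* Taking orthogonal complements in the hypothesis, every vector $w$ with $\sum_yw(y)=0$ can be written as $w=\sum_ih_i$ with $h_i\in\mathcal F_i^\perp$. Take $\sigma$ as in Lemma 7. For small $t>0$, draw $Y$ given $\sigma$ from
$$q_\sigma=q+t\sum_i\sigma_ih_i.$$
These are strictly positive probability vectors, and $\mathbb E\,q_\sigma=q$.

Since $h_i\perp\mathcal F_i$, the law of $X_i$ given $\sigma$ does not depend on $\sigma_i$. Lemma 7 and (13) give $f(q)\le\mathbb E f(q_\sigma)$. Let all pairwise correlations of $g$ tend to $1$. Then $\sigma$ becomes uniform on $\pm(1,\dots,1)$, so
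$$f(q)\le\tfrac12f(q+tw)+\tfrac12f(q-tw)$$
for all sufficiently small $t$. A continuous function that satisfies this at every point and in every direction is convex.

*Conclusion.* Any $q$ is the mixture, with weights $q(y)$, of the laws $(1-\varepsilon)\delta_y+\varepsilon q$. At each of these laws $f$ is at most the entropy, which tends to $0$ with $\varepsilon$. By convexity, $f(q)=0$. ∎

**Proof of Theorem 1(c).** Suppose a nonconstant $\varphi$ lies in every $\mathcal F_i$, say $\varphi(y)=\mathbb E[a_i(X_i)\mid Y=y]$. For small $\varepsilon$, garble $X_i$ to a bit that equals $1$ with probability $\frac12+\varepsilon a_i(X_i)$. All the sources then yield the same informative channel, so $I_\cap>0$.

Thus $I_\cap=0$ implies the hypothesis of Proposition 8, and Lemma 1 gives $R=0$. Under (M), the converse follows from $R\ge I_\cap$. ∎

**Proof of Theorem 1(b).** Let $J$ be the finest common function of the sources. By (2), $R\ge I(Y;J)=H(J)$.

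Conditionally on $J=j$, the space $\mathcal F_i$ consists of the functions of $X_i$. By the choice of $J$, these spaces share only the constants. Proposition 8 gives $\Gamma(Y\mid j)=0$. Lemma 1 and (13) now give $R\le\Gamma(Y)\le\Gamma(J)\le H(J)$. ∎

## 7. Many sources are necessary

The conclusions of Theorem 1 apply to two sources, but the proof uses the axioms for many. The axioms for at most three sources do not suffice. For finite systems, define
$$R_\star=\max\Big[I(Y;Q)-\sum_iI(Y;Q\mid X_i)\Big],$$
where the maximum is over laws of $(Y,X_1,\dots,X_n,Q)$ with the given pair laws $(Y,X_i)$.

**Proposition 9.** *$R_\star$ is continuous and equals BROJA redundancy for two sources. On systems with at most three sources it satisfies (WB), (AD), (DP) and (M).*

*Proof.* Carathéodory's theorem bounds the alphabet of $Q$, and the polytope of couplings of the sources varies continuously with the pair laws. So the maximum exists and is continuous. Symmetry, (M), and monotonicity under adding a source are clear.

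The chain rule gives
$$I(Y;X_1)-R_\star=\min\Big[I(Y;X_1\mid Q)+\sum_{i>1}I(Y;Q\mid X_i)\Big].\tag{14}$$
This proves $R_\star(Y;X)=I(Y;X)$. It also proves (DP), since no term increases when $Y$ is processed.

For (AD), products give one inequality. The other follows from
$$I(Y,Y';Q)=I(Y;Q)+I(Y';Q,Y),$$
$$I(Y,Y';Q\mid X_i,X_i')\ge I(Y;Q\mid X_i)+I(Y';Q,Y\mid X_i').$$

Now let $n=2$. Taking $Q=X_1$ shows that (14) is at most the BROJA unique information, which is the minimum of $I(Y;X_1\mid X_2)$ over couplings. Conversely, we may make $X_1$ and $X_2$ independent given $(Y,Q)$ without changing the objective. Then
$$I(Y;X_1\mid X_2)\le I(Y;X_1\mid Q)+I(Y;Q\mid X_2),$$
which is the triangle inequality of [12]. So $R_\star$ is BROJA redundancy.

Thus for $n\le2$ the maximum is attained with $Q$ equal to any prescribed source. Adding a source that determines that one adds no penalty. This proves the equality clause of (WB) for up to three sources. ∎

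**Scope.** On general finite systems we obtain $I_\cap\le R\le\Gamma$ under all four axioms, and we do not claim that the two bounds agree. Theorem 1(a) assumes the axioms for non-Gaussian targets too, since Lemma 3 reveals a permutation. Theorem 2 uses Gaussian systems only.

## References

1. A. Kolchinsky, A novel approach to the partial information decomposition, *Entropy* 24 (2022); arXiv:1908.08642.
2. A. Kolchinsky, Redundancy and synergy in multivariate Gaussians via the Blackwell order, arXiv:2610.07360.
3. A. Liardi, K. Down, G. Blackburne, M. Neri, P. Mediano, The mathematical landscape of partial information decomposition, arXiv:2603.06678.
4. A. Barrett, Exploration of synergistic and redundant information sharing in static and dynamical Gaussian systems, *Phys. Rev. E* 91 (2015).
5. O. Sheelo, T. Golan, A. Pakman, Gaussian BROJA partial information decomposition in closed form, arXiv:2610.13464.
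6. N. Bertschinger, J. Rauh, E. Olbrich, J. Jost, N. Ay, Quantifying unique information, *Entropy* 16 (2014).
7. J. Rauh, P. Banerjee, E. Olbrich, G. Montúfar, J. Jost, Continuity and additivity properties of information decompositions, arXiv:2204.10982.
8. J. Rauh, N. Bertschinger, E. Olbrich, J. Jost, Reconsidering unique information: towards a multivariate information decomposition, *ISIT* 2014.
9. A. Lyu, A. Clark, N. Raviv, Structural impossibility of antichain-lattice partial information decomposition, arXiv:2604.03869.
10. A. Gutknecht, Partial information decomposition when some sources are known, arXiv:2610.33743.
11. P. Williams, R. Beer, Nonnegative decomposition of multivariate information, arXiv:1004.2515.
12. J. Rauh, P. Banerjee, E. Olbrich, J. Jost, Unique information and secret key decompositions, arXiv:1901.08007.
13. B. Sagan, *The Symmetric Group*, 2nd ed., Springer, 2001; J.-P. Serre, *Linear Representations of Finite Groups*, Springer, 1977.
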